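\documentclass[a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bad}{\operatorname{bad}}
\newcommand{\inter}{\operatorname{int}}
\let\leq\leqslant
\let\geq\geqslant

\title{Farthest-Color Voronoi Diagrams and Unions of Polytopes\\ in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the farthest-site Voronoi diagram of $k$ sites in $\R^d$, each consisting of $m$ points. Let $r=\lceil d/2\rceil$. For $3\leq d\leq 8$ and $m\geq k$, we show that its worst-case complexity is $k^{d+1-\lceil r/2\rceil}m^r$, up to a factor polylogarithmic in $k$. The same holds for the Hausdorff Voronoi diagram, and for the union of $k$ convex polytopes with $m$ facets each in $\R^{d+1}$. The lower bound is valid in every dimension $d\geq3$, and also for disjoint connected polygonal sites. For every $d\geq 5$ and $m\geq k$, our upper bound improves on the known one by a factor of almost $k^2$. For $d\geq 9$ the two bounds do not meet.
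\end{abstract}

\section{Introduction}

Let $k$ sites in $\R^d$ be given, each a finite set of points of one color. The \emph{farthest-color Voronoi diagram} records, for every $x\in\R^d$, which site is farthest from $x$ and which point of that site is nearest to $x$. It is used to find a smallest ball containing every color, and to match point sets under translation~\cite{abellanas,hks}. Exchanging ``nearest'' and ``farthest'' gives the \emph{Hausdorff Voronoi diagram}~\cite{egs}.

The planar case is well understood. For $n$ points in total, the farthest-color diagram has worst-case complexity $\Theta(nk)$ when $k\leq n/2$~\cite{abellanas,hks}, and Bae et al.~\cite{bop} recently proved the bound $O(k(n-k+1))$ for both diagrams. Cheong et al.~\cite{cheong} showed that the factor $k$ disappears if the sites are disjoint and connected polygonal sets.

Much less is known in higher dimensions. Huttenlocher et al.~\cite{hks} gave an upper bound close to $n^2k$ for $d=3$. In general, both diagrams are projections of the boundary of a union of $k$ convex polyhedra in dimension $D=d+1$. If the polyhedra have $n$ facets in total, such a union has complexity $\Theta(k^2+n\alpha(k))$ in the worst case for $D=2$~\cite{exterior}, and $O(k^3+nk\log k)$ for $D=3$~\cite{ast}. For larger $D$, the best general bound we know of is the complexity $O(k^{\lceil D/2\rceil}n^{\lfloor D/2\rfloor})$ of the whole arrangement. It is due to Aronov, Bern and Eppstein, and a proof was published only recently by Aronov et al.~\cite{late}. That bound is tight for arrangements, but it makes no use of the fact that vertices of the union are uncovered.

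We prove that, for $D\geq4$, the union of $k$ convex polyhedra with at most $m$ facets each has complexity
\[
O\bigl((k^{D-2}m^{\lfloor D/2\rfloor}+k^{D-1}m^2+k^Dm)\log^{2D-4}k\bigr).
\]
We also construct Voronoi diagrams with $\Omega(k^{d+1-\lceil r/2\rceil}m^r)$ vertices, where $r=\lceil d/2\rceil$, for every $d\geq3$. When the sites are large, that is, $m\geq k$, this determines the complexity of both diagrams in dimensions three to eight, up to logarithmic factors. With $n=km$, the answer is as follows.
\[
\begin{array}{l|cccccc}
d&3&4&5&6&7&8\\\hline
\text{worst-case complexity}&n^2k&n^2k^2&n^3k&n^3k^2&n^4k^2&n^4k^3\\
\text{arrangement bound}&n^2k^2&n^2k^3&n^3k^3&n^3k^4&n^4k^4&n^4k^5
\end{array}
\]
The construction carries over to disjoint connected polygonal sites. So in dimension three and higher, disjointness and connectedness no longer remove the dependence on $k$.

The usual way to bound a substructure of an arrangement is to walk from each vertex along an edge and to charge the vertices met on the way. This can save one factor of $k$. To save two, we follow two-dimensional pieces of the free space while polytopes are inserted in random order. The difficulty is that a thin polytope can cut such a piece in two, and many thin polytopes can form a grid. We record these cuts by a relative homology group. Our key lemma shows that, whenever a cut has used up one of the two dimensions, we can regain it by giving up a facet. The lemma comes from Euler's formula on the three-dimensional faces of the free space.

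The use of random samples goes back to Clarkson and Shor~\cite{cs} and, in the form closest to ours, to Tagansky~\cite{tagansky}. The induction on the number of cutting polytopes is in the spirit of the popular faces of Aronov and Sharir~\cite{castles}. Our lower bound starts from a product of polygons, as does the one in~\cite{late}.

Section~\ref{sec:prelim} reduces both diagrams to unions of polytopes. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\geq3$ is fixed, $D=d+1$, $r=\lfloor D/2\rfloor$, and $k\geq2$. Implicit constants depend only on $d$. Homology has coefficients in $\mathbb{Z}_2$.

\paragraph{Voronoi diagrams.}
We assume that no $d+1$ points lie on a hyperplane and no $d+2$ on a sphere. Consider a ball with $d+1$ of the points on its boundary. Its center is a vertex of the farthest-color diagram if the sites of these points avoid the interior of the ball, while all other sites meet the interior. It is a vertex of the Hausdorff diagram if the sites of these points are contained in the ball, while no other site is.

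For a point $p$, let $\ell_p(x)=|p|^2-2\langle p,x\rangle=|x-p|^2-|x|^2$. With a site $S$ we associate the polyhedron $\{(x,z): z\leq\min_{p\in S}\ell_p(x)\}$ in $\R^D$. The boundary of the union of these polyhedra projects to the farthest-color diagram. The polyhedra $\{(x,z): z\geq\max_{p\in S}\ell_p(x)\}$ give the Hausdorff diagram in the same way.

\paragraph{Unions of polytopes.}
Let $\PP$ be a family of $k$ convex polyhedra in $\R^D$ with at most $m$ facets each. We assume general position: any $D$ of the facet hyperplanes meet in a single point, and no $D+1$ have a common point. We intersect each polyhedron with its own large generic simplex. This adds $O(1)$ facets to each and destroys no face of the union, so we may assume that $\PP$ consists of polytopes.

A \emph{vertex} of a subfamily $\QQ\subseteq\PP$ is a point on $D$ facets of members of $\QQ$. It is \emph{free} if it lies in the interior of no member of $\QQ$. Every face of the union has a free vertex, and every vertex is incident to $O(1)$ faces, so it suffices to count free vertices.

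Each facet has an \emph{owner}, the polytope it belongs to. The \emph{deficiency} of a set of facets is its size minus the number of its owners. The deficiency of a point is that of the set of facets containing it. By the Upper Bound Theorem~\cite{mcmullen}, an intersection of at most $D$ of our polytopes has $O(m^r)$ faces. Hence
\begin{equation}\label{eq:ubt}
\text{$\PP$ has $O(k^{D-\delta}m^r)$ vertices of deficiency $\delta$.}
\end{equation}

\paragraph{Pairs.}
For a set $N$ of facets, let $F_N$ be their intersection, with $F_\emptyset=\R^D$. A \emph{pair} $(N,T)$ consists of a nonempty set $N$ of facets and a set $T$ of polytopes that own no facet of $N$. Its \emph{type} is $(\delta,t,g)$, where $\delta$ is the deficiency of $N$, $g=|T|$, and $t=D-|N|-g$. The pair \emph{involves} the owners of $N$ and the members of $T$, which are $D-\delta-t$ polytopes in total. For $\QQ\subseteq\PP$, let
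\[
Y=Y(N,T;\QQ)=\Bigl(F_N\cap\bigcap_{P\in T}P\Bigr)\setminus\bigcup_{Q\in\QQ\setminus T}\inter Q .
\]
This set is empty or has dimension $g+t$. Let $\partial_TY$ be its intersection with $\bigcup_{P\in T}\partial P$, and let $\partial_NY$ be its intersection with the relative boundary of $F_N$. We define
\[
b(N,T;\QQ)=\dim H_g(Y,\ \partial_TY\cup\partial_NY).
\]
This number does not depend on whether the involved polytopes belong to $\QQ$.

For example, $b(N,\emptyset;\QQ)$ counts the components of the uncovered part of $F_N$ that avoid the relative boundary of $F_N$. In particular, if $|N|=D$ and $F_N$ is a vertex, it is $1$ or $0$ according to whether this vertex is uncovered. In general, $b$ measures in how many ways the members of $T$ cross one another and cut through the uncovered part of $F_N$.

\section{Structure and complexity}\label{sec:upper}

The upper bound rests on two lemmas. The first describes the insertion of a polytope. It leads to pairs in which $g$ is larger by one and $t$ is smaller by one.

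\begin{lemma}\label{lem:insert}
Let $(N,T)$ be a pair of type $(\delta,t,g)$, and let $P$ be a polytope that it does not involve. Then
\[
b(N,T;\QQ\cup\{P\})\leq b(N,T;\QQ)+b(N,T\cup\{P\};\QQ).
\]
Moreover, $b(N,T;\emptyset)=0$ if $t\geq1$. For every $\QQ$, we have $b(N,T;\QQ)\leq1$ if $t=0$, and $b(N,T;\QQ)\leq|\QQ|$ if $t=1$.
\end{lemma}
\begin{proof}
We may assume $P\notin\QQ$. Let $Y=Y(N,T;\QQ)$, $A=\partial_TY\cup\partial_NY$, and $Y'=Y\setminus\inter P$. The triple $(Y,Y'\cup A,A)$ gives an exact sequence
\[
H_{g+1}(Y,Y'\cup A)\to H_g(Y'\cup A,A)\to H_g(Y,A).
\]
By excision, the first group is $H_{g+1}(Y\cap P,(Y\cap\partial P)\cup(A\cap P))$ and the second is $H_g(Y',Y'\cap A)$. This proves the inequality.

For $\QQ=\emptyset$, the set $Y$ is empty or a convex polytope of dimension $g+t$ with boundary $A$. So $b(N,T;\emptyset)$ is $0$ if $t\geq1$, and at most $1$ if $t=0$. Now insert the members of $\QQ$ one at a time. If $t=0$, the last term of the inequality vanishes for reasons of dimension. If $t=1$, it is therefore at most $1$.
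\end{proof}

The second lemma increases $t$ again while keeping $g$. Let $\Sigma_{\delta,t,g}(\QQ)$ be the sum of $b(N,T;\QQ)$ over all pairs of type $(\delta,t,g)$ that involve only members of $\QQ$. Let $\bad_\delta(\QQ)$ be the number of vertices of $\QQ$ that have deficiency greater than $\delta$ and lie in the interior of at most $D$ members of $\QQ$.

\begin{lemma}\label{lem:release}
Let $(\delta,t)$ be one of $(0,0)$, $(0,1)$, $(1,0)$, and let $0\leq g<D-2$. Then, for every $\QQ\subseteq\PP$,
\[
\Sigma_{\delta,t,g}(\QQ)=O\bigl(\Sigma_{\delta,t+1,g}(\QQ)+\bad_\delta(\QQ)\bigr).
\]
\end{lemma}

We defer its proof to Section~\ref{sec:release}, and first derive the bound.

\begin{theorem}\label{thm:upper}
For $D\geq4$, the union of $k$ convex polyhedra in general position in $\R^D$, with at most $m$ facets each, has complexity $O(\Lambda\log^{2D-4}k)$, where
\[
\Lambda=k^{D-2}m^r+k^{D-1}m^2+k^Dm .
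\]
\end{theorem}
\begin{proof}
Let $\PP_p$ contain each polytope independently with probability $p$. Let $V_\delta(p)$ be the expected number of free vertices of $\PP_p$ of deficiency $\delta$, and put $\rho=p+1/k$ and $L=1+\ln k$. By~\eqref{eq:ubt},
\begin{equation}\label{eq:trivial}
V_\delta(p)=O((pk)^{D-\delta}m^r).
\end{equation}
This is $O(\rho^{D-2}\Lambda)$ if $\delta\geq2$ or $p\leq1/k$. We prove, first for $\delta=1$ and then for $\delta=0$, that
\begin{equation}\label{eq:goal}
V_\delta(p)=O\bigl(\rho^{D-2}\Lambda L^{(2-\delta)(D-2)}\bigr)\qquad\text{for all } p\in[0,1].
\end{equation}
The theorem is the case $p=1$.

Fix $\delta\in\{0,1\}$ and let $\Lambda'=\Lambda L^{(1-\delta)(D-2)}$. A vertex counted by $\bad_\delta(\PP_p)$ is a free vertex of a random half of $\PP_p$ with probability at least $2^{-2D}$. The bounds for larger deficiencies thus give
\begin{equation}\label{eq:bad}
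\E\,\bad_\delta(\PP_p)\leq 2^{2D}\sum_{\delta'>\delta}V_{\delta'}(p/2)=O(\rho^{D-2}\Lambda').
\end{equation}

Let $U_g(p)$ be the sum of $\E\,b(N,T;\PP_p)$ over all pairs of type $(\delta,1-\delta,g)$. Let $W_g(p)$ be the same sum over all pairs of type $(\delta,2-\delta,g)$. These pairs involve $D-1$ and $D-2$ polytopes, respectively, so
\[
\E\,\Sigma_{\delta,1-\delta,g}(\PP_p)=p^{D-1}U_g(p),\qquad
\E\,\Sigma_{\delta,2-\delta,g}(\PP_p)=p^{D-2}W_g(p).
\]
We use four estimates.

(i) \emph{For $p\leq1/k$, we have $U_g(p)=O(k^{D-1}m^r)$.} Indeed, if $F_N\cap\bigcap_{P\in T}P$ is nonempty, it is a face of the intersection of the $D-1$ involved polytopes. So only $O(k^{D-1}m^r)$ pairs contribute, and by Lemma~\ref{lem:insert} each contributes at most $1$ in expectation.

(ii) \emph{For all $p$, we have $U_{D-2}(p)\leq\Lambda$.} If $\delta=0$, then $N$ is a single facet. There are at most $k^{D-1}m$ pairs, each with $b\leq k$. If $\delta=1$, then $N$ consists of two facets with the same owner. There are at most $k^{D-1}m^2$ pairs, each with $b\leq1$.

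(iii) \emph{For $g<D-2$ and $p\geq1/k$, we have $U_g(p)=O((W_g(p)+\Lambda')/p)$.} This follows by taking expectations in Lemma~\ref{lem:release} and using~\eqref{eq:bad}.

(iv) \emph{For $g<D-2$, we have $W_g(p)\leq(g+1)\int_0^pU_{g+1}(s)\,ds$.} For any function $\phi$ of the sample,
\[
\frac{d}{dp}\,\E\,\phi(\PP_p)=\sum_{P\in\PP}\E\bigl[\phi(\PP_p\cup\{P\})-\phi(\PP_p\setminus\{P\})\bigr].
\]
Lemma~\ref{lem:insert} therefore gives $W_g'\leq(g+1)U_{g+1}$, and it also gives $W_g(0)=0$.

We claim that $U_g(p)=O(\Lambda'L^{D-2-g}/p)$ for $p\geq1/k$. For $g=D-2$ this follows from (ii). If it holds for $g+1$, then (iv) and (i) give
\[
W_g(p)=O\Bigl(k^{D-2}m^r+\Lambda'L^{D-3-g}\int_{1/k}^1\frac{ds}{s}\Bigr)=O(\Lambda'L^{D-2-g}),
\]
and (iii) gives the claim for $g$.

Let $p\geq1/k$. If $\delta=1$, then $V_1(p)=p^{D-1}U_0(p)$. If $\delta=0$, then Lemma~\ref{lem:release} with $t=g=0$ gives $V_0(p)=O(p^{D-1}U_0(p)+\E\,\bad_0(\PP_p))$. In both cases~\eqref{eq:goal} follows.
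\end{proof}

\subsection{Giving up a facet}\label{sec:release}

We now prove Lemma~\ref{lem:release}. Fix $\QQ$ and the type $(\delta,t,g)$, and omit $\QQ$ from the notation. From here on, only members of $\QQ$ are considered. A point is \emph{regular} if its deficiency is at most $\delta$, and a vertex is \emph{bad} if it is not regular. Let $\nu(X)$ be the number of bad vertices in a set $X$. We also fix a generic linear function $u$, the \emph{height}.

\begin{lemma}\label{lem:morse}
Let $N$ have deficiency $\delta$, let $T'\subseteq T$, and let $X$ be a union of components of $Y(N,T)\cap\bigcap_{P\in T'}\partial P$.
\begin{itemize}
\item[(a)] For $i\geq1$, we have $\dim H_i(X)=O(\nu(X))$.
\item[(b)] If $X$ is connected, then $u$ has at most $1+O(\nu(X))$ local maxima on $X$.
\item[(c)] If $X$ is connected and $\nu(X)=0$, then $X$ is convex and all its points are regular.
\end{itemize}
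\end{lemma}
\begin{proof}
Near a regular point of $F_N$, the set $F_N$ is a flat, and every other polytope whose boundary passes through the point is a halfspace. So $X$ is a convex cone near each of its regular points.

Sweep $X$ from the top down. The homotopy type of $X\cap\{u\geq c\}$ changes only when $c$ passes a vertex, and then by attaching a cone over the upper link of that vertex. At a regular vertex the upper link is empty or contractible, so either a new component appears or nothing changes. At a bad vertex the upper link has constant complexity, so the Betti numbers change by $O(1)$. This proves (a) and (b).

A non-regular point of $X$ lies in a closed face of the arrangement that is contained in $X$ and whose vertices are all bad. So if $\nu(X)=0$, all points of $X$ are regular. Now (c) follows from the Tietze--Nakajima theorem: a closed, connected, locally convex set is convex~\cite{valentine}.
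\end{proof}

Write the facet set of a pair of type $(\delta,t,g)$ as $N=M\cup J$. Here $M$ is empty if $\delta=0$, and consists of the two facets with a common owner if $\delta=1$. The set $J$ has $j=D-t-g-2\delta$ elements, and the assumptions of Lemma~\ref{lem:release} give $j>t$.

We fix $M$ and $T$, and let $J$ vary over sets of facets whose owners are distinct, are not in $T$, and do not own $M$. Put
\[
Y_J=Y(M\cup J,T),\qquad \Gamma_J=Y_J\cap\bigcap_{P\in T}\partial P,\qquad b_J=b(M\cup J,T),\qquad \nu^*=\nu(Y_\emptyset).
\]
A vertex in $Y_\emptyset$ lies in the interior of no polytope outside $T$. It is therefore counted for only $O(1)$ choices of $(M,T)$, and the numbers $\nu^*$ sum to $O(\bad_\delta(\QQ))$. Hence it suffices to prove
\begin{equation}\label{eq:local}
\sum_{|J|=j}b_J=O\Bigl(\sum_{|J|=j-1}b_J+\nu^*\Bigr).
\end{equation}
We will also use that each bad vertex lies in $Y_J$ for only $O(1)$ sets $J$.

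Our first step replaces homology classes by linear combinations of components of $\Gamma_J$. For $f\in J$, write $J-f$ for $J\setminus\{f\}$, and note that $\Gamma_J=\Gamma_{J-f}\cap f$.

\begin{lemma}\label{lem:boundary}
There are subspaces $Z_J\subseteq H_0(\Gamma_J)$, for $|J|\in\{j-1,j\}$, with $|b_J-\dim Z_J|=O(\nu(Y_J))$, such that the inclusion $\Gamma_J\subseteq\Gamma_{J-f}$ maps $Z_J$ into $Z_{J-f}$.
\end{lemma}
\begin{proof}
Let $Y=Y_J$, $N=M\cup J$, and $\nu=\nu(Y)$. All vertices of $\partial_NY$ are bad. The sweep used above shows that $\partial_NY$ and $\partial_NY\cap\partial_TY$ have Betti numbers $O(\nu)$. So $b_J$ differs from $\dim H_g(Y,\partial_TY)$ by $O(\nu)$.

For a set $X$ as in Lemma~\ref{lem:morse} and $R\subseteq T$, write $\partial_RX=X\cap\bigcup_{P\in R}\partial P$. If $P\in R$ and $R'=R\setminus\{P\}$, then the triple $(X,\partial_RX,\partial_{R'}X)$ and excision give an exact sequence
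\begin{equation}\label{eq:triple}
H_i(X,\partial_{R'}X)\to H_i(X,\partial_RX)\xrightarrow{\ \Delta_P\ }H_{i-1}\bigl(X\cap\partial P,\ \partial_{R'}(X\cap\partial P)\bigr).
\end{equation}
By induction on $|R|$, starting from Lemma~\ref{lem:morse}(a), we get $\dim H_i(X,\partial_RX)=O(\nu(X))$ whenever $i>|R|$. Applying this to the first group in~\eqref{eq:triple}, we see that $\Delta_P$ has a kernel of dimension $O(\nu(X))$ when $i=|R|$.

Compose the maps $\Delta_P$ for the $g$ members of $T$, in a fixed order. The result is a map $H_g(Y,\partial_TY)\to H_0(\Gamma_J)$ whose kernel has dimension $O(\nu)$. Let $Z_J$ be its image. The maps $\Delta_P$ commute with the inclusion $Y_J\subseteq Y_{J-f}$, which gives the last claim.
\end{proof}

Let $G$ be a component of $\Gamma_J$. For $f\in J$, the component of $\Gamma_{J-f}$ containing $G$ is a \emph{parent} of $G$. We call a component \emph{clean} if it contains no bad vertex. Next we distribute the dimension of $Z_J$ over the components, in such a way that parents receive at least as much as their children.

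\begin{lemma}\label{lem:weights}
There are weights $\pi(G)\in[0,1]$ on the components of the sets $\Gamma_J$, for $|J|\in\{j-1,j\}$, with the following properties. The weights of the components of $\Gamma_J$ sum to a number between $\dim Z_J$ and $\dim Z_J+\nu(Y_J)$. If $G^+$ is a parent of $G$, then $\pi(G^+)\geq\pi(G)$.
\end{lemma}
\begin{proof}
Components that are not clean get weight $1$. Order the clean components of $\Gamma_J$ uniformly at random. Call a clean component $G$ \emph{leading} if some $z\in Z_J$ has a nonzero coefficient at $G$, and coefficient zero at all later clean components. Let $\pi(G)$ be the probability that $G$ is leading. For every order, the number of leading components is the dimension of the projection of $Z_J$ to the clean coordinates. This gives the first property.

For the second, we may assume that the parent $G^+\subseteq\Gamma_{J-f}$ is clean. Let $\mathcal{C}$ be the set of components of $\Gamma_J$ whose parent in $\Gamma_{J-f}$ is clean. Its members are clean. A clean parent is convex by Lemma~\ref{lem:morse}(c), so its intersection with $f$ is connected. Distinct members of $\mathcal{C}$ therefore have distinct parents. We can thus couple the two random orders so that the members of $\mathcal{C}$ appear in the same order as their parents. If $z$ shows that $G$ is leading, then the image of $z$ in $Z_{J-f}$ shows that $G^+$ is leading.
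\end{proof}

The next lemma is the only place where we need $t\leq1$.

\begin{lemma}\label{lem:euler}
Let $\mathcal{L}$ be any collection of components of sets $\Gamma_J$ with $|J|=j$, and let $\mathcal{L}^+$ be the collection of their parents. Then $|\mathcal{L}|=O(|\mathcal{L}^+|+\nu^*)$.
\end{lemma}
\begin{proof}
Only $O(\nu^*)$ members of $\mathcal{L}$ are not clean, and we discard them. By Lemma~\ref{lem:morse}(c), each remaining member $G\subseteq\Gamma_J$ lies in $F_{M\cup S\cup J}$ for a unique set $S$ consisting of one facet of each member of $T$. It is a point if $t=0$ and a segment if $t=1$.

For $f\in J$, the component of $Y(M\cup S\cup(J-f),\emptyset)$ containing $G$ is called a \emph{piece}. A piece either contains a bad vertex or is an entire parent of $G$. So there are $O(|\mathcal{L}^+|+\nu^*)$ pieces.

If $t=0$, then $j\geq1$. Each piece is a segment, and $G$ is one of its two endpoints. The lemma follows.

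Now let $t=1$, so that $j\geq2$. For each $G$ choose two facets $f,f'\in J$, and assign $G$ to the set $N'=M\cup S\cup(J\setminus\{f,f'\})$. Fix $N'$, and consider the three-dimensional set $W=Y(N',\emptyset)$.

The set $W$ is a manifold with boundary. Indeed, near any of its points we can choose affine coordinates in which the further facets through the point are coordinate planes. For suitable signs, $W$ is then locally closed under increasing any coordinate. For the same reason the pieces are polygons, possibly with holes. As $W$ lies in a three-dimensional flat, the genera of the components of $\partial W$ sum to $\dim H_1(W)$, which is $O(\nu(W))$ by Lemma~\ref{lem:morse}(a).

Each segment $G$ assigned to $N'$ is a common side of two pieces on $\partial W$, one in $f$ and one in $f'$. We draw a graph on $\partial W$. Place a node inside each of these pieces. For each $G$, draw an edge that joins the two nodes through the midpoint of $G$ and otherwise runs in the interiors of the two pieces. We can do this without crossings, and there are no loops. As isolated nodes, we add the bad vertices of $W$ and all local maxima of $u$ on these pieces. By Lemma~\ref{lem:morse}(b), the total number $n'$ of nodes is $O(s+\nu(W))$, where $s$ is the number of pieces used.

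We claim that no face of this graph is an open disk bounded by two distinct edges. Suppose that the edges of $G$ and $G'$ bound such a disk. They join the same two pieces, say $A\subseteq f$ and $A'\subseteq f'$. So $G$ and $G'$ lie on a common line, and near both segments $A$ lies on the same side of this line, namely outside the owner of $f'$. If we orient $\partial A$ with $A$ on its left, then $G$ and $G'$ have the same direction.

The boundary of the disk meets $\partial A$ only in the two midpoints, and crosses it there. Hence a chain of $\partial A$ runs through the disk from one midpoint to the other. The disk contains no node, so all corners of the chain are regular, and the chain turns left at each of them. It ends in the direction in which it started, so it turns by at least $2\pi$. One of its corners is then a local maximum of $u$ on $A$. This is a node in the disk, a contradiction.

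Let $e$ be the number of edges. By the claim, a face that is a disk has at least three sides, unless its component of $\partial W$ carries just one node or just one edge. So at most $2e/3+n'$ faces are disks, and all other faces have Euler characteristic at most $0$. Euler's formula, on the components of $\partial W$ that carry nodes, gives
\[
n'-e+(2e/3+n')\geq-2\dim H_1(W).
\]
Therefore $e=O(s+\nu(W))$. Each piece and each bad vertex occurs for $O(1)$ sets $N'$, so summing over $N'$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:release}]
For $\theta\in(0,1]$, let $\mathcal{L}_\theta$ be the collection of components of weight at least $\theta$ of the sets $\Gamma_J$ with $|J|=j$. Define $\mathcal{L}'_\theta$ in the same way for $|J|=j-1$. By Lemma~\ref{lem:weights}, all parents of members of $\mathcal{L}_\theta$ belong to $\mathcal{L}'_\theta$. Lemma~\ref{lem:euler} thus gives $|\mathcal{L}_\theta|=O(|\mathcal{L}'_\theta|+\nu^*)$. Integrating over $\theta$ turns the two cardinalities into the total weights for $|J|=j$ and $|J|=j-1$. By Lemmas~\ref{lem:boundary} and~\ref{lem:weights}, these differ from the two sums in~\eqref{eq:local} by $O(\nu^*)$.
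\end{proof}

\section{Lower bound}\label{sec:lower}

We first describe a configuration with at most two affine functions per color. We then realize $\Omega(m^r)$ copies of it with points on a sphere.

Give $\R^D$ the coordinates $x_1,y_1,\dots,x_r,y_r$ and, if $D$ is odd, one more coordinate $z$. If $D$ is even, all terms involving $z$ are to be omitted. We use affine functions of the form
\begin{equation}\label{eq:form}
\varphi=y_i+\alpha x_i+\beta z+\gamma,\qquad(\alpha,\beta)\in\{(0,0),(\pm1,0),(0,\pm1)\},
\end{equation}
and a \emph{color} is a set of one or two such functions. A point is \emph{tight} if it satisfies two conditions. First, there are $D$ colors that each have one function vanishing at the point, while their other function, if any, is negative there; and these $D$ vanishing functions have linearly independent gradients. Second, every other color has a function that is positive at the point. Tight points persist under small changes of the coefficients.

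\begin{lemma}\label{lem:model}
For every $K\geq2$, there is a system of at most $DK$ colors with $\Omega(K^{D-\lceil r/2\rceil})$ tight points.
\end{lemma}
\begin{proof}
Let $h_s=s/(3K)$. We use the following colors, where $l$ and $s$ range over $1,\dots,K$.
\begin{itemize}
\item \emph{Teeth:} $\{y_i+(x_i-l),\ y_i-(x_i-l)\}$ for each $i\leq r$. If $D$ is odd, also $\{y_1+(z-l),\ y_1-(z-l)\}$.
\item \emph{Stairs:} $\{y_{2a-1}+h_s,\ y_{2a}+h_{K+1-s}\}$ for each $a\leq\lfloor r/2\rfloor$. If $r$ is odd, also the single color $\{y_r+h_1\}$.
\end{itemize}
For each $a$, choose $s\in\{2,\dots,K\}$ and set $y_{2a-1}=-h_s$ and $y_{2a}=-h_{K+2-s}$. The stairs $s$ and $s-1$ then each have one vanishing and one negative function, and all other stairs for this $a$ have a positive function. If $r$ is odd, set $y_r=-h_1$.

All $y_i$ now lie in $[-1/3,0)$. For each $i$, choose $l$ and set $x_i=l-y_i$. Tooth $l$ has one vanishing and one negative function, and all other teeth for this $i$ have a positive function. Choose $z=l-y_1$ in the same way.

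The vanishing functions determine first the $y_i$ and then the remaining coordinates, so their gradients are independent. We obtain $K^{D-r}(K-1)^{\lfloor r/2\rfloor}$ tight points.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $d\geq3$, $k\geq2D$, and $m\geq2$. There are $k$ sites of $m$ points each, in general position in $\R^d$, whose farthest-color Voronoi diagram has $\Omega(k^{D-\lceil r/2\rceil}m^r)$ vertices. The same holds for the Hausdorff Voronoi diagram.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:model} with $K=\lfloor k/D\rfloor$. Take an orthonormal basis of $\R^D$ consisting of $e_1,f_1,\dots,e_r,f_r$ and, if $D$ is odd, $e_0$. Let
\[
a_i(\theta)=\cos\theta\,e_i+\sin\theta\,f_i,\qquad a_i'(\theta)=-\sin\theta\,e_i+\cos\theta\,f_i .
\]
We choose a small $\eta>0$ depending on $K$, then a set $\Theta$ of $\lfloor m/2\rfloor$ angles in $(0,\eta)$, and finally a sufficiently small $\sigma>0$.

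For a function $\varphi$ as in~\eqref{eq:form}, put $\tilde\gamma=\gamma+(\alpha^2+\beta^2)/2$. For $\theta\in\Theta$, let $p(\varphi,\theta)$ be the unit vector in the direction of
\[
a_i(\theta)+\sigma\alpha\,a_i'(\theta)+\sigma\beta\,e_0+\sigma^2\tilde\gamma\,e_{i+1}.
\]
The index $i+1$ is taken cyclically in $\{1,\dots,r\}$, and differs from $i$ since $r\geq2$. We give this point the color of $\varphi$. Every color receives at most $m$ points on the unit sphere.

Fix $(\theta_1,\dots,\theta_r)\in\Theta^r$. For $\xi=(x_1,y_1,\dots,x_r,y_r,z)$, let
\[
w(\xi)=\sum_{i=1}^r\bigl((1+\sigma^2y_i)\,a_i(\theta_i)+\sigma x_i\,a_i'(\theta_i)\bigr)+\sigma z\,e_0 .
\]
Let $\varphi$ be a function with index $i$. As $\sigma\to0$, a direct expansion gives
\begin{align*}
\sigma^{-2}\bigl(\langle p(\varphi,\theta_i),w(\xi)\rangle-1\bigr)&\to\varphi(\xi)-\tilde\gamma\,(1-\cos\theta_{i+1}),\\
\langle p(\varphi,\theta),w(\xi)\rangle&\to\cos(\theta-\theta_i)<1\qquad(\theta\neq\theta_i).
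\end{align*}
The left-hand sides are affine in $\xi$, and their coefficients converge. The term $\tilde\gamma(1-\cos\theta_{i+1})$ is as small as we like if $\eta$ is small.

Hence each tight point gives a nearby $\xi$ for which the cap $\{p:\langle p,w(\xi)\rangle\geq1\}$ of the unit sphere has the following properties. It has $D$ points of distinct colors on its boundary, it contains no further point of these colors, and it contains a point of every other color in its interior. The $D$ points determine both $(\theta_1,\dots,\theta_r)$ and the tight point. So we have $\Omega(k^{D-\lceil r/2\rceil}m^r)$ caps with different defining sets.

All vectors $w(\xi)$ are close to $e_1+\dots+e_r$, which has length $\sqrt r>1$. So the point $o=(e_1+\dots+e_r)/\sqrt r$ is interior to all the caps, and $-o$ is outside all of them. We bring the number of colors to $k$ by adding colors with a point near $o$, and we bring each color to $m$ points by adding points near $-o$. We then perturb the points into general position. All the caps persist, and they are now distinct.

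Stereographic projection from $-o$ maps the caps to balls whose centers are vertices of the farthest-color diagram. Projection from $o$ maps their complements to balls whose centers are vertices of the Hausdorff diagram. In either diagram a vertex determines its ball, so these vertices are distinct.
\end{proof}

We can now combine the two bounds.

\begin{corollary}\label{cor:tight}
Let $3\leq d\leq8$ and $m\geq k\geq2d+2$. The maximum complexity of each of the following structures, in general position, is $\Omega(k^{d+1-\lceil r/2\rceil}m^r)$ and $O(k^{d+1-\lceil r/2\rceil}m^r\log^{2d-2}k)$:
\begin{itemize}
\item the farthest-color Voronoi diagram of $k$ sites of $m$ points in $\R^d$;
\item the Hausdorff Voronoi diagram of $k$ sites of $m$ points in $\R^d$;
\item the union of $k$ convex polyhedra with at most $m$ facets each in $\R^{d+1}$.
\end{itemize}
\end{corollary}
\begin{proof}
For $m\geq k$, we have $\Lambda=O(k^{D-1}m^2)$ if $r=2$, and $\Lambda=O(k^{D-2}m^r)$ if $r\geq3$. For $r\in\{2,3,4\}$, this is $O(k^{D-\lceil r/2\rceil}m^r)$. Now apply Theorems~\ref{thm:upper} and~\ref{thm:lower}, together with the lifting of Section~\ref{sec:prelim}.
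\end{proof}

Finally, we return to the sites of Cheong et al.~\cite{cheong}, which are connected unions of segments.

\begin{corollary}
For $d\geq3$, $k\geq2D$ and $m\geq2$, there are $k$ disjoint connected polygonal sites in $\R^d$, with $O(m)$ edges each, whose farthest-site Voronoi diagram has $\Omega(k^{D-\lceil r/2\rceil}m^r)$ vertices. In particular, the diagram of $k$ such sites of total complexity $n$ in $\R^3$ can have $\Omega(n^2k)$ vertices.
\end{corollary}
\begin{proof}
Take the farthest-color construction without the padding points near $-o$, and let $o$ project to the origin. All our balls are close to a single ball centered at the origin, and all points $p(\varphi,\theta)$ project close to its boundary. Attach to each of these points a long segment pointing away from the origin. Along this segment, the distance to the center of each of our balls increases strictly. Join the far endpoints of the segments of one color to a common distant point, by segments that miss all the balls. Replace each added color by a short segment near the origin.

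Since $d\geq3$, generic choices make the resulting sites disjoint. Each of our balls still touches $d+1$ sites in one corner each, and meets all other sites in its interior. Its center is therefore a vertex.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For sites with $m\geq k$ points, we have determined the complexity of farthest-color and Hausdorff Voronoi diagrams in dimensions three to eight, up to logarithmic factors. We have not settled the higher dimensions. For $d\geq9$ and $m\geq k$, we only know that the exponent of $k$ in front of $m^r$ lies between $d+1-\lceil r/2\rceil$ and $d-1$. We conjecture that the lower value is correct.

The missing step is Lemma~\ref{lem:euler} for $t\geq2$. Its case $t=1$ is a form of the bound on the number of edges of a planar graph. The natural generalization resembles the Gr\"unbaum--Kalai--Sarkaria inequality, which states that a $t$-dimensional simplicial complex with a piecewise linear embedding in $\R^{2t}$ has at most $t+2$ times as many $t$-faces as $(t-1)$-faces~\cite{adiprasito}. We cannot apply that theorem directly. One flat can contain many components of the free space, so the dual structure is not a simplicial complex.

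Our bounds also need not be tight when $k$ is larger than $m$, or when the sites have very different sizes. In particular, we do not know whether the term $k^Dm$ in Theorem~\ref{thm:upper} can be replaced by $k^D$. Finally, it would be useful to have an algorithm that constructs these diagrams in time close to their worst-case size.

\end{document}
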